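\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{assump}{Assumption}
\newtheorem{result}{Result}
\newtheorem{cond}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newenvironment{pf}{\par\noindent Proof.}{\hfill$\square$\par\medskip}

\title{The Worst-Case FDR of BH Under Monotone Latent Variable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard model of positive dependence takes test statistics to be independent given a latent factor and stochastically increasing in it. Benjamini and Yekutieli (2001) listed this model among those for which the Benjamini-Hochberg (BH) procedure controls the false discovery rate (FDR). This article shows that control fails, and determines by how much. With one common factor, the worst-case FDR at level $\alpha$ is exactly $\alpha\{1+\log(1/\alpha)\}$, about $0.20$ for $\alpha=0.05$. It is approached even by one-sided tests in a location model with i.i.d.\ errors. The value is a special case of an exact formula that covers any number of independent factors and any assignment of them to groups of hypotheses. When $N\ge\alpha^{-2}$ hypotheses are classified in $d$ crossed ways, with a factor for each group, the worst-case FDR is shown to have order $\min[1,\alpha\log N,\alpha\{1+\log(1/\alpha)+\log\log\log N\}^d]$. Independent groups with two factors each already reach the order $\min(1,\alpha\log N)$ of arbitrary dependence. We also obtain the best correction of the level under common factors, and a necessary and sufficient condition on the null $p$-values for the usual FDR bound to hold against all monotone alternatives.
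\end{abstract}

\section{Introduction}

Tests carried out in the same study often share an unobserved influence. It may be the error in a common control, the ability of a subject answering many items, or an effect of the batch, site or time at which measurements were taken. A natural way to express this, without committing to a parametric family, is to assume that the statistics are independent given some latent factors and stochastically increasing in each of them. These are the monotone latent variable models of Holland and Rosenbaum (1986). A model with a single factor is called unidimensional.

The procedure of Benjamini and Hochberg (1995) is usually justified under positive dependence by the theorem of Benjamini and Yekutieli (2001); see also Sarkar (2002). The theorem gives FDR control when the $p$-values are positively regression dependent on the subset of nulls (PRDS). Among its applications, Benjamini and Yekutieli (2001, Section 3.1) include all unidimensional monotone models. Their reasoning is that such models are conditionally associated, as Holland and Rosenbaum (1986) proved, and that conditional association implies PRDS. We will see that the last implication is false, and that so is the conclusion about the FDR. The PRDS theorem itself is unaffected. So are the results of Sarkar and Chang (1997) on the Simes test, which assume total positivity.

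This raises the question of what the BH procedure does guarantee in these models, and we are not aware of an earlier answer. The bound $\alpha\sum_{k=1}^N1/k$ holds for $N$ tests under any dependence, and Guo and Rao (2008) showed it to be sharp in that generality. Finner, Dickhaus and Roters (2007) computed limiting FDRs in particular exchangeable models by conditioning on the common variable. Su (2018) obtained the bound $\alpha+\alpha\log(1/\alpha)$ when the null $p$-values are positively regression dependent among themselves. The same expression will appear here, but his assumption implies the Simes inequality for the nulls, which unidimensional models can violate. For Gaussian statistics, Dobriban (2026) and Lei (2026) have constructed factor models in which the BH procedure fails, and Wei (2026) has given a general upper bound of order $\alpha\log(1/\alpha)$. The Gaussian counterexamples need two-sided tests or negative correlations, so their $p$-values do not all move in one direction with the factor.

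We answer the question for any collection of independent factors. Section 2 introduces the model and the tools. In Section 3, we derive the exact worst-case FDR, show that a simple location model approaches it, and characterize when the usual bound survives. Section 4 concerns hypotheses classified in one or more ways, with a factor for each group. There the worst case depends on the number of tests, and we find its order. Section 5 gives numerical values, and Section 6 discusses what remains open.

\section{Preliminaries and Basic Tools}

Let $P_1,\ldots,P_N$ be the $p$-values for hypotheses $H_1,\ldots,H_N$. Let $I_0$ index the true nulls, and put $\pi_0=|I_0|/N$. If $R$ hypotheses are rejected, $V$ of them falsely, then $\FDP=V/\max(R,1)$ and $\FDR=E(\FDP)$. Throughout, $\alpha\in(0,1)$ and $L=\log(1/\alpha)$.

\begin{assump}\label{a1}
Every null $p$-value is uniformly distributed on $(0,1)$.
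\end{assump}

The factors are independent uniform variables $U=(U_1,\ldots,U_D)$ on $(0,1)$. Any independent real factors can be written as monotone functions of these. A \emph{layout} is a partition of the hypotheses into cells, together with a set of factors $S_c\subseteq\{1,\ldots,D\}$ for each cell $c$. Cell $c$ contains $n_c$ hypotheses, and $w_c=n_c/N$.

\begin{cond}\label{c1}
Given $U$, the $p$-values are independent. If $H_i$ lies in cell $c$, then $F_i(t\mid u)=\Pr(P_i\le t\mid U=u)$ depends on $u$ only through $(u_j:j\in S_c)$, and is non-increasing in each of these coordinates for every $t$.
\end{cond}

We call a joint distribution satisfying Assumption \ref{a1} and Condition \ref{c1} a \emph{monotone model}. Small values of the factors favor small $p$-values. The unidimensional model has one cell and one factor.

\begin{defn}
The BH procedure at level $\alpha$ finds the largest $R\in\{0,\ldots,N\}$ for which at least $R$ of the $p$-values are at most $R\alpha/N$. It rejects the hypotheses with $P_i\le R\alpha/N$, of which there are exactly $R$.
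\end{defn}

All error rates below refer to this procedure. We use three known results. The first is the standard leave-one-out representation; see Benjamini and Yekutieli (2001) and Sarkar (2002).

\begin{result}\label{r1}
Let $R_i\ge1$ be the number of rejections after $P_i$ is replaced by $0$. Then
\begin{equation}\label{loo}
\FDR=\sum_{i\in I_0}E\left\{\frac{I(P_i\le R_i\alpha/N)}{R_i}\right\}.
\end{equation}
In particular, if the $p$-values are independent and $\Pr(P_i\le t)\le b_it$ for all $t\in(0,1)$ and $i\in I_0$, then $\FDR\le(\alpha/N)\sum_{i\in I_0}b_i$.
\end{result}

\begin{result}[Benjamini and Yekutieli, 2001]\label{r2}
Under Assumption \ref{a1} and any dependence, $\FDR\le\alpha\sum_{k=1}^N1/k$.
\end{result}

\begin{result}[Barber and Samworth, 2025]\label{r3}
If the $p$-values are independent and $\sum_{i\in I_0}\Pr(P_i\le t)\le MNt$ for $t=\alpha/N,2\alpha/N,\ldots,\alpha$, then $\FDR\le1.93M\alpha$.
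\end{result}

The Appendix proves Result \ref{r1} and derives Result \ref{r3} from the form in which Barber and Samworth state it. Monotonicity enters our upper bounds only through the following fact.

\begin{lemma}\label{l1}
Let $f\ge0$ be a function of $u$ that is non-increasing in each coordinate, and let $E_Tf$ be its integral over the coordinates in a set $T$. Then $f(u)\le(E_Tf)(u)/\prod_{j\in T}u_j$.
\end{lemma}

\begin{pf}
Restrict the integral to the box $\prod_{j\in T}(0,u_j]$, on which the integrand is at least $f(u)$.
\end{pf}

The next lemma supplies our lower bounds. It lets the null $p$-values respond to the factors differently at different scales, and places the false nulls so that the BH threshold reaches a scale at which the nulls are too numerous. Using false nulls to steer the threshold is a device also found in Su (2018), Dobriban (2026) and Lei (2026). The point here is that it can be done without giving up monotonicity.

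\begin{lemma}\label{l2}
Fix a layout, an integer $J\ge1$, and $\epsilon\in(0,1/5)$ with $1/\epsilon$ an integer. For $l=1,\ldots,J$ and each cell $c$, let $f_{lc}$ be a non-increasing function of $(u_j:j\in S_c)$ with $0\le f_{lc}\le B$ and $Ef_{lc}(U)=1$. Put $M_l=\sum_cw_cf_{lc}(U)$, and let $h_l\in[\alpha,1]$. Suppose that
\begin{equation}\label{size}
\min_cn_c\ge n_*\quad\text{and}\quad N\ge\alpha Bn_*,\qquad\text{where } n_*=\lceil4/\alpha\rceil\,\epsilon^{-(J+3)}.
\end{equation}
Then there is a monotone model on this layout, with constant non-null $p$-values, for which
\[
\FDR\ge(1-5\epsilon)\,E\Big\{\max_{l}\,h_l\,I(\alpha M_l\ge h_l)\Big\}.
\]
\end{lemma}

\begin{pf}
Relabel so that $h_1\le\cdots\le h_J$. Put $\theta=(1-\epsilon)^3$, $t_0=s_0=0$, and
\[
r_l=\lceil4/\alpha\rceil\epsilon^{-(l+2)},\qquad t_l=\alpha r_l/N,\qquad s_l=\lceil(1-\theta h_l)r_l\rceil,\qquad l=1,\ldots,J.
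\]
We have $\epsilon r_l\le s_l\le r_l$, so the $s_l$ are non-decreasing. Choose any $s_J$ hypotheses to be false, and give $s_l-s_{l-1}$ of them the $p$-value $t_l$. Since $s_J\le r_J=\epsilon n_*$, each cell keeps at least $(1-\epsilon)n_c$ true nulls.

Given $U=u$, draw the null $p$-values independently. Those in cell $c$ have density $f_{lc}(u)$ on $(t_{l-1},t_l]$, for $l=1,\ldots,J$. This uses mass at most $Bt_J\le\epsilon$, and the rest is spread uniformly over $(t_J,1)$. Assumption \ref{a1} holds because each $f_{lc}$ has mean one. The function $F_i(t\mid u)$ is non-increasing in $u$ for $t\le t_J$ by construction. It is so for $t>t_J$ because $1-F_i(t\mid u)=\{1-F_i(t_J\mid u)\}(1-t)/(1-t_J)$. Thus the model is monotone.

Now condition on $U$, and take any $j$ with $\alpha M_j\ge h_j$. The number $Y$ of null $p$-values in $(t_{j-1},t_j]$ is a sum of independent indicators, with mean
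\[
\mu\ge(1-\epsilon)NM_j(t_j-t_{j-1})\ge(1-\epsilon)^2h_jr_j\ge\epsilon^{-3}.
\]
By Chebyshev's inequality, $Y\ge(1-\epsilon)\mu\ge\theta h_jr_j$ with probability at least $1-1/(\epsilon^2\mu)\ge1-\epsilon$. On that event $Y+s_j\ge r_j$, and so $R\ge r_j$. Let $l\ge j$ be the largest index with $r_l\le R$. Exactly $s_l$ false nulls are rejected, whence
\[
\FDP=1-\frac{s_l}{R}\ge1-\frac{s_l}{r_l}\ge\theta h_l-\frac1{r_l}\ge(\theta-\epsilon)h_j .
\]
The last step uses $h_l\ge h_j$ and $1/r_l\le\epsilon\alpha\le\epsilon h_j$. Therefore $E(\FDP\mid U)\ge(1-\epsilon)(\theta-\epsilon)h_j\ge(1-5\epsilon)h_j$. Maximize over $j$ and take expectations.
\end{pf}

\section{Common Factors: The Exact Worst Case of the BH Procedure}

Two true nulls are enough to see that the unidimensional model does not ensure FDR control. Let $v=\alpha/(2-\alpha)$. Given $U$, let $P_1$ and $P_2$ be i.i.d., with density one on $(0,\alpha/2]$. Spread their remaining mass uniformly over $(\alpha/2,\alpha]$ if $U\le v$, and over $(\alpha,1)$ if $U>v$. Since $v(1-\alpha/2)=\alpha/2$, the margins are uniform, and the model is monotone. Nothing is rejected exactly when $U>v$ and both $p$-values exceed $\alpha/2$. Hence
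\begin{equation}\label{two}
\FDR=1-(1-v)(1-\alpha/2)^2=\tfrac32\alpha-\tfrac12\alpha^2>\alpha .
\end{equation}
This conditionally associated pair therefore violates the Simes inequality, and it cannot be PRDS. We now find how large the FDR can become.

\subsection{The Worst-Case Formula}

Our main interest in this section is in factors shared by all hypotheses, but the formula is no harder to prove for a general layout. Define
\[
Q(u)=\sum_c\frac{w_c}{\prod_{j\in S_c}u_j}.
\]

\begin{theorem}\label{t1}
Every monotone model on a given layout satisfies
\begin{equation}\label{main}
\FDR\le E\big[\min\{1,\alpha Q(U)\}\big].
\end{equation}
If all cell sizes are multiplied by $k$, the supremum of the FDR over monotone models converges to the right-hand side as $k\to\infty$. In particular, with $d$ factors common to all hypotheses, the supremum over $N$ and all monotone models is
\begin{equation}\label{psi}
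\Psi_d(\alpha)=\alpha\sum_{j=0}^d\frac{\{\log(1/\alpha)\}^j}{j!}.
\end{equation}
\end{theorem}

\begin{pf}
For a true null in cell $c$, the function $F_i(t\mid\cdot)$ has mean $t$. Lemma \ref{l1} gives $F_i(t\mid u)\le t/\prod_{j\in S_c}u_j$. Applying Result \ref{r1} conditionally on $U$, we get $E(\FDP\mid U)\le\alpha Q(U)$. Since also $\FDP\le1$, (\ref{main}) follows.

For the lower bound, fix an integer $q$, and use the points $a\in\{1/q,2/q,\ldots,1\}^D$ as the indices $l$ in Lemma \ref{l2}. Take
\begin{equation}\label{grid}
f_{ac}(u)=\prod_{j\in S_c}\frac{I(u_j\le a_j)}{a_j},\qquad h_a=\min\{1,\alpha Q(a)\}.
\end{equation}
Here $h_a\ge\alpha$ because $Q\ge1$. For fixed $q$ and $\epsilon$, requirement (\ref{size}) holds once $k$ is large. At the point $a=\lceil qU\rceil/q$, with the rounding done in each coordinate, we have $M_a=Q(a)$. So there is a monotone model with
\begin{equation}\label{round}
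\FDR\ge(1-5\epsilon)\,E\big[\min\{1,\alpha Q(\lceil qU\rceil/q)\}\big].
\end{equation}
Let $\epsilon\to0$ and $q\to\infty$, using bounded convergence.

With $d$ common factors, the right-hand side of (\ref{main}) equals $\Pr(U_0U_1\cdots U_d\le\alpha)$, where $U_0$ is one more independent uniform variable. This is the probability that a gamma variable with shape $d+1$ exceeds $L$, which is (\ref{psi}).
\end{pf}

\begin{remark}\rm\label{calib}
The function $\Psi_d$ is the one that converts a product of $d+1$ $p$-values into Fisher's combined $p$-value. Consequently, the BH procedure controls the FDR at $\gamma$, for all $N$ and all monotone models with $d$ common factors, if and only if its level satisfies
\[
\alpha\le\exp\{-\chi^2_{2d+2,\gamma}/2\},
\]
where $\chi^2_{2d+2,\gamma}$ is the upper $\gamma$ quantile of the chi-square distribution with $2d+2$ degrees of freedom. This correction does not involve $N$.
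\end{remark}

\subsection{A Location Model With I.I.D.\ Errors}

The worst case does not rely on degenerate alternatives. Consider
\begin{equation}\label{loc}
X_i=\mu_i+W+Z_i,\qquad i=1,\ldots,N,
\end{equation}
where $W\sim N(0,1)$, and the errors $Z_i$ are i.i.d.\ and independent of $W$. This describes, for example, comparisons with a shared control whose error is $-W$. We test $\mu_i=0$ against $\mu_i>0$ by the exact $p$-value $P_i=\bar G(X_i)$, where $\bar G(x)=\Pr(W+Z_1>x)$. The model is unidimensional and monotone, with $U=1-\Phi(W)$.

\begin{theorem}\label{t2}
In model (\ref{loc}), the supremum of the FDR over $N$, means $\mu_i\ge0$, and error distributions that are finite mixtures of normals is $\alpha\{1+\log(1/\alpha)\}$.
\end{theorem}

\begin{pf}
Theorem \ref{t1} gives the upper bound. For the lower bound, fix an integer $J$, $\epsilon\in(0,1/2)$ and $\lambda>0$. For $l=1,\ldots,J$, put
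\[
v_l=\frac{J+1-l}{J},\qquad \lambda_l=\lambda\epsilon^{-l},\qquad b_l=\max\Big\{\frac{v_l+3\epsilon}{\alpha}-1,\,0\Big\},\qquad s_l=\lceil b_l\lambda_l\rceil .
\]
Let $\Lambda_l=\lambda_1+\cdots+\lambda_l$ and $\Lambda_0=0$, so that $\Lambda_{l-1}\le2\epsilon\lambda_l$ for $l\le J$. Take $N$ large, and put $\lambda_{J+1}=N-\Lambda_J$.

For $\Delta>0$, let $Z_i=\Delta\nu_i+Z_i'/\Delta$. Here $Z_i'$ is standard normal and, independently, $\nu_i=J+1-l$ with probability $\lambda_l/N$, for $l=1,\ldots,J+1$. For each $l\le J$, give $s_l$ hypotheses the mean $\Delta(J+1-l)$, and let all other means be zero. Say that $H_i$ is in class $l$ if $\mu_i/\Delta+\nu_i=J+1-l$.

Let $\mathcal E$ be the event that every false null has $\nu_i=0$ and that, for each $l\le J$, class $l$ contains at least $(1-\epsilon)\lambda_l$ true nulls. This event is independent of $U$ and does not involve $\Delta$. A union bound and Chebyshev's inequality give
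\[
\liminf_{N\to\infty}\Pr(\mathcal E)\ge1-\sum_{l=1}^J\frac1{\epsilon^2\lambda_l}.
\]

Keep $N$ fixed and let $\Delta\to\infty$. On $\mathcal E$, every hypothesis belongs to one of the $J+1$ classes, and the $p$-values in class $l$ converge to $(\Lambda_{l-1}+\lambda_lU)/N$. Almost surely these limits differ from all the constants $k\alpha/N$. The BH decisions therefore agree, for large $\Delta$, with those made from the limits. The latter reject whole classes, in increasing order of $l$.

Suppose that $\mathcal E$ occurs and $U\le v_j$. The limiting $p$-value of class $j$ is at most $\lambda_j(v_j+2\epsilon)/N$, and the size of this class is at least
\[
(1-\epsilon+b_j)\lambda_j\ge\lambda_j(v_j+2\epsilon)/\alpha .
\]
So the class is rejected, and the last rejected class is some $l\ge j$. If $l=J+1$, then $\FDP=1-(s_1+\cdots+s_J)/N$, which tends to one as $N\to\infty$. Otherwise,
\[
\FDP\ge\frac{(1-\epsilon)\lambda_l}{(1-\epsilon)\lambda_l+s_1+\cdots+s_l}.
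\]
As $\lambda\to\infty$ and then $\epsilon\to0$, this ratio tends to $\min(1,\alpha/v_l)\ge\min(1,\alpha/v_j)$.

Apply these bounds on the events $\{v_j-1/J<U\le v_j\}$. Let $\Delta\to\infty$, $N\to\infty$, $\lambda\to\infty$ and $\epsilon\to0$, in that order. The supremum of the FDR is then seen to be at least $J^{-1}\sum_{j=1}^J\min(1,\alpha/v_j)$. As $J\to\infty$, this converges to $\int_0^1\min(1,\alpha/u)\,du=\alpha(1+L)$.
\end{pf}

\subsection{When the Usual Bound Holds}

Condition \ref{c1} says that small factors make small $p$-values more likely. What the usual bound needs is a statement in the reverse direction. Call a set $\mathcal A\subseteq(0,1)^D$ decreasing if its indicator is non-increasing in each coordinate.

\begin{cond}\label{c2}
For every $i\in I_0$ and every measurable decreasing set $\mathcal A$, the probability $\Pr(U\in\mathcal A\mid P_i\le t)$ is non-increasing in $t\in(0,1)$.
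\end{cond}

\begin{theorem}\label{t3}
A monotone model satisfying Condition \ref{c2} has $\FDR\le\pi_0\alpha$ for every $\alpha$. Conversely, suppose that a null $p$-value $P_1$ satisfies Assumption \ref{a1} and Condition \ref{c1}, but not Condition \ref{c2}. Then false nulls can be added to it so as to form a monotone model, with the same factors, in which $\FDR>\pi_0\alpha$ for some $\alpha$.
\end{theorem}

\begin{pf}
Given $U=u$, the $p$-values can be generated by applying their conditional quantile functions to independent uniform variables, and they are then non-decreasing in $u$. Since $R_i$ is non-increasing in the $p$-values, $g_{ir}(u)=\Pr(R_i\ge r\mid U=u)$ is non-increasing. By conditional independence,
\[
G_{ir}(t):=\Pr(R_i\ge r\mid P_i\le t)=\int_0^1\Pr\{g_{ir}(U)>y\mid P_i\le t\}\,dy .
\]
Under Condition \ref{c2} this is non-increasing in $t$. The telescoping argument of Benjamini and Yekutieli (2001) now applies. By (\ref{loo}), and because $G_{i1}=1$ and $G_{i,N+1}=0$,
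\[
\FDR=\frac\alpha N\sum_{i\in I_0}\Big[1+\sum_{r=2}^N\Big\{G_{ir}\Big(\frac{r\alpha}N\Big)-G_{ir}\Big(\frac{(r-1)\alpha}N\Big)\Big\}\Big]\le\pi_0\alpha .
\]

For the converse, there are a decreasing set $\mathcal A$ and $0<t<t'<1$ such that $\Pr(U\in\mathcal A\mid P_1\le t)<\Pr(U\in\mathcal A\mid P_1\le t')$. By continuity, we may assume that $t/t'=r/N$ for integers $1\le r<N$. Take $\alpha=t'$. Add $r-1$ false nulls with $p$-value $0$, and $N-r$ false nulls with $p$-value $I(U\notin\mathcal A)$. The model is monotone, and $R_1$ equals $N$ if $U\in\mathcal A$ and $r$ otherwise. By (\ref{loo}),
\[
\FDR=\frac\alpha N\big\{\Pr(U\in\mathcal A\mid P_1\le t')+1-\Pr(U\in\mathcal A\mid P_1\le t)\big\}>\frac\alpha N=\pi_0\alpha .
\]
\end{pf}

\begin{remark}\rm
In model (\ref{loc}), conditioning a null statistic to exceed $x$ reweights the distribution of $W$ by $\Pr(Z_1>x-w)$. If the survival function of $Z_1$ is log-concave, these distributions increase with $x$ in likelihood ratio order, and Condition \ref{c2} holds. This covers normal, logistic and Laplace errors. The errors used for Theorem \ref{t2} instead contain rare outliers of several distinct sizes.
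\end{remark}

\section{Group-Specific Factors: The BH Procedure for Classified Hypotheses}

Suppose that the hypotheses form $m$ equal groups, each with its own factor. Then $Q(U)=m^{-1}\sum_{g=1}^m1/U_g$, which tends to infinity almost surely as $m\to\infty$. By Theorem \ref{t1}, the worst-case FDR tends to one at every level $\alpha$. However, the construction behind this conclusion uses very large cells. In this section we limit the number of hypotheses, and find that the answer depends on how the factors are arranged.

\subsection{Crossed Classifications}

In a \emph{$d$-way crossed layout}, classification $r\in\{1,\ldots,d\}$ divides the hypotheses into any number of groups. Its $g$th group has a factor $U_{rg}$ and contains a fraction $\omega_{rg}>0$ of the hypotheses. The cell $c=(c_1,\ldots,c_d)$ depends on $U_{1c_1},\ldots,U_{dc_d}$ and has proportional size $w_c=\prod_r\omega_{rc_r}$. A two-way table with row and column effects and equally filled cells is the case $d=2$. A common factor is a classification with one group.

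\subsubsection{Upper Bound}

We treat unusually small factors by Lemma \ref{l1}, and control the remaining ones through a high moment. The following lemma separates new from repeated indices, as in the moment bounds for subgraph counts of Janson, Oleszkiewicz and Ruci\'nski (2004).

\begin{lemma}\label{l3}
In a $d$-way crossed layout, let $f_c\ge0$ be a non-increasing function of the factors of cell $c$, with mean at most one. For an integer $K\ge1$, put
\[
Y=\sum_cw_cf_c\prod_{r=1}^dI(U_{rc_r}>K\omega_{rc_r}).
\]
Then $E(Y^K)\le2^{dK}$.
\end{lemma}

\begin{pf}
Expand $Y^K$ as a sum over sequences of cells $c^1,\ldots,c^K$. In a given sequence, let $O_s$ be the set of $r$ for which $c^s_r$ already occurs among $c_r^1,\ldots,c_r^{s-1}$. Let $\bar f_s$ be $f_{c^s}$ integrated over the factors $U_{rc^s_r}$ with $r\in O_s$. By Lemma \ref{l1},
\[
f_{c^s}\prod_{r=1}^dI(U_{rc^s_r}>K\omega_{rc^s_r})\le\bar f_s\prod_{r\in O_s}\frac1{K\omega_{rc^s_r}} .
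\]
The variables $\bar f_1,\ldots,\bar f_K$ depend on disjoint sets of factors. They are therefore independent, and each has mean at most one. It follows that
\[
E(Y^K)\le\prod_{r=1}^d\ \sum_{g_1,\ldots,g_K}\ \prod_{s=1}^Kx_{rs},
\]
where $x_{rs}=1/K$ if $g_s\in\{g_1,\ldots,g_{s-1}\}$, and $x_{rs}=\omega_{rg_s}$ otherwise. For fixed $g_1,\ldots,g_{s-1}$, the sum of $x_{rs}$ over $g_s$ is at most $1+(s-1)/K\le2$. Summing successively over $g_K,\ldots,g_1$ gives the bound.
\end{pf}

\begin{theorem}\label{t4}
Let $J=1+\lceil\log_2N\rceil$ and $K=\max\{1,\lceil\log_2J\rceil\}$. Every monotone model on a $d$-way crossed layout satisfies
\[
\FDR\le\alpha\big[d+8\{2+\log(K/\alpha)\}^d\big],
\]
whatever the numbers of groups.
\end{theorem}

\begin{pf}
For $l=1,\ldots,J$, put $t_l=\alpha\min(2^{l-1},N)/N$ and
\[
f_{lc}(u)=\frac1{n_ct_l}\sum_{i\in I_0\text{ in cell }c}F_i(t_l\mid u),\qquad M_l=\sum_cw_cf_{lc}(U).
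\]
Each $f_{lc}$ is non-increasing, with mean at most one. For every constant $t=k\alpha/N$, $1\le k\le N$, there is an $l$ with $t\le t_l\le2t$. Hence $\sum_{i\in I_0}F_i(t\mid U)\le2Nt\max_lM_l$. Result \ref{r3}, applied conditionally, gives
\begin{equation}\label{condfdr}
E(\FDP\mid U)\le4\alpha\max_lM_l .
\end{equation}

Let $\mathcal G$ be the event that $U_{rg}>\alpha\omega_{rg}$ for all $r$ and $g$. Its complement has probability at most $d\alpha$. Put
\[
\xi_{rg}=\frac{\omega_{rg}}{U_{rg}}\,I(\alpha\omega_{rg}<U_{rg}\le K\omega_{rg}),\qquad\text{so that}\qquad E(\xi_{rg})\le\omega_{rg}\log(K/\alpha).
\]
Split the cells in $M_l$ according to the set $T=\{r:U_{rc_r}\le K\omega_{rc_r}\}$, and apply Lemma \ref{l1} to the factors from the classifications in $T$. Writing $c_T=(c_r:r\in T)$, we obtain on $\mathcal G$ that
\begin{equation}\label{split}
\max_lM_l\le\sum_{T\subseteq\{1,\ldots,d\}}\ \sum_{c_T}\Big(\prod_{r\in T}\xi_{rc_r}\Big)\max_lY_{l,c_T},
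\end{equation}
where
\[
Y_{l,c_T}=\sum_{(c_r:\,r\notin T)}(E_Tf_{lc})\prod_{r\notin T}\omega_{rc_r}I(U_{rc_r}>K\omega_{rc_r}).
\]
The variable $Y_{l,c_T}$ involves only classifications outside $T$, so it is independent of the product that multiplies it. It has the form treated in Lemma \ref{l3}, with $d-|T|$ classifications; when $|T|=d$, it is a constant not exceeding one. Since $J^{1/K}\le2$,
\[
E\big(\max_lY_{l,c_T}\big)\le\Big\{\sum_{l=1}^JE(Y_{l,c_T}^K)\Big\}^{1/K}\le2\cdot2^{d-|T|}.
\]
The right-hand side of (\ref{split}) thus has expectation at most
\[
2\sum_T\{\log(K/\alpha)\}^{|T|}\,2^{d-|T|}=2\{2+\log(K/\alpha)\}^d .
\]
Use (\ref{condfdr}) on $\mathcal G$, and $\FDP\le1$ on its complement.
\end{pf}

\subsubsection{Sharpness of the Order}

Since $K$ has order $\log\log N$, the number of tests enters Theorem \ref{t4} through a triple logarithm. This dependence cannot be removed. Let $\Gamma_d(N,\alpha)$ be the supremum of the FDR over monotone models on $d$-way crossed layouts with at most $N$ hypotheses. We write $x\asymp y$ if $x/y$ lies between two positive constants that depend at most on $d$.

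\begin{theorem}\label{t5}
For $d\ge1$, $\alpha\in(0,1)$ and $N\ge\max(16,\alpha^{-2})$,
\[
\Gamma_d(N,\alpha)\asymp\min\big[1,\ \alpha\log N,\ \alpha\{1+\log(1/\alpha)+\log\log\log N\}^d\big].
\]
\end{theorem}

\begin{pf}
The upper bound follows from Result \ref{r2} and Theorem \ref{t4}. A single true null shows that $\Gamma_d\ge\alpha$. Because of the term $\alpha\log N$, it therefore suffices to prove the lower bound when $N$ exceeds a constant depending on $d$. We apply Lemma \ref{l2} twice, with $\epsilon=1/10$ and with $n_*$ hypotheses in each cell. The assumption $N\ge\alpha^{-2}$ gives
\begin{equation}\label{nstar}
n_*\le5\sqrt N\,10^{J+3}.
\end{equation}

First take one cell with $d$ factors. Let
\[
q=1+\lfloor d^{-1}\log_2(1/\alpha)\rfloor\ge\frac{1+L}{2d},\qquad J=\min\big\{q^d,\ \lfloor\tfrac12\log_{10}N\rfloor-4\big\}.
\]
Choose $J$ distinct points $a\in\{1,1/2,\ldots,2^{1-q}\}^d$, and use (\ref{grid}). We may take $B=2^{d(q-1)}\le1/\alpha$, so (\ref{size}) holds and $h_a=\alpha/\prod_ra_r$. By (\ref{nstar}), $n_*\le N$. The $J$ events $\{a_r/2<U_r\le a_r\text{ for all }r\}$ are disjoint. The event belonging to $a$ has probability $2^{-d}\prod_ra_r$, and on it $\alpha M_a=h_a$. Hence
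\begin{equation}\label{low1}
\Gamma_d\ge2^{-d-1}J\alpha\asymp\alpha\min\{(1+L)^d,\log N\}.
\end{equation}

Next take $m=\lfloor(\log\log N)^{1/2}\rfloor$ equal groups in each classification. Use (\ref{grid}) with all the points $a\in\{1/m,\ldots,1\}^{dm}$, so that $J=m^{dm}$ and $B=m^d$. There are $m^dn_*$ hypotheses, and (\ref{size}) holds. Since $\log J=o(\log\log N)$, inequality (\ref{nstar}) shows that $m^dn_*\le N$ for large $N$. In (\ref{round}), with $q=m$, we now have
\[
Q(\lceil mU\rceil/m)=\prod_{r=1}^dA_r,\qquad A_r=\sum_{g=1}^m\frac1{\lceil mU_{rg}\rceil}.
\]
The $A_r$ are independent. Each has variance at most $\sum_kk^{-2}<2$ and mean
\[
\eta=\sum_{k=1}^m\frac1k\ge\max\{1,\tfrac12\log\log\log N\}.
\]
The Paley-Zygmund inequality gives $\Pr(A_r\ge\eta/2)\ge\eta^2/\{4(\eta^2+2)\}\ge1/12$. Consequently,
\begin{equation}\label{low2}
\Gamma_d\ge\tfrac12\,12^{-d}\min\{1,\ \alpha(\tfrac14\log\log\log N)^d\}.
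\end{equation}
To finish, use (\ref{low1}) if $1+L\ge\log\log\log N$, and (\ref{low2}) otherwise.
\end{pf}

\subsection{Independent Groups With Two Factors Each}

In a two-way table, each $p$-value depends on two factors. The same is true if the hypotheses form equal groups and every group has two factors that it shares with no other group. Let $\Gamma_*(N,\alpha)$ be the supremum of the FDR over monotone models on such layouts with at most $N$ hypotheses. It turns out to be as large, in order, as under arbitrary dependence.

\begin{theorem}\label{t6}
For $\alpha\in(0,1)$ and $N\ge\max(16,\alpha^{-2})$, we have $\Gamma_*(N,\alpha)\asymp\min(1,\alpha\log N)$, with absolute constants.
\end{theorem}

\begin{pf}
Result \ref{r2} gives the upper bound, and as before we may take $N$ large for the lower bound. Let $J=\lfloor\frac12\log_{20}N\rfloor-3$ and $\epsilon=1/10$. Use $m=2^J$ groups of size $n_*$; by (\ref{nstar}), $mn_*\le N$. For $l=1,\ldots,J$, consider the rectangle
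\[
\mathcal R_l=(0,2^{1-l}]\times(0,2^{l-1}\alpha/m],
\]
whose area is $\alpha/m$. Let $f_{lc}$ equal $m/\alpha$ if the two factors of group $c$ lie in $\mathcal R_l$, and zero otherwise. Take $h_l=1$ and $B=m/\alpha$, so that (\ref{size}) holds.

Now $\alpha M_l$ counts the groups whose factors lie in $\mathcal R_l$. The parts of the rectangles in which the first coordinate exceeds $2^{-l}$ are disjoint, so $\bigcup_l\mathcal R_l$ has area at least $J\alpha/(2m)$. By independence of the groups, Lemma \ref{l2} gives
\[
\Gamma_*\ge\tfrac12\big[1-\{1-J\alpha/(2m)\}^m\big]\ge\tfrac12(1-e^{-J\alpha/2})\asymp\min(1,\alpha\log N).
\]
\end{pf}

\section{Numerical Illustration}

Table \ref{tab} evaluates (\ref{psi}) and the corrected level of Remark \ref{calib}. No simulation is involved.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|c}
\hline
Common factors & \multicolumn{3}{c|}{Worst-case FDR} & Largest level that\\
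$d$ & $\alpha=0.01$ & $\alpha=0.05$ & $\alpha=0.10$ & ensures $\FDR\le0.05$\\
\hline
1 & 0.056 & 0.200 & 0.330 & 0.0087\\
2 & 0.162 & 0.424 & 0.595 & 0.0018\\
3 & 0.325 & 0.648 & 0.799 & 0.0004\\
\hline
\end{tabular}
\caption{The BH procedure under monotone models with common factors, uniformly in $N$. Levels are rounded down.}\label{tab}
\end{table}

At $\alpha=0.05$, the two-test example (\ref{two}) already has an FDR of $0.074$. With one factor and a target of $0.05$, the exact correction divides the level by about $5.74$ for any number of tests. By comparison, Result \ref{r2} calls for division by $9.79$ when $N=10^4$ and by $14.39$ when $N=10^6$. With several factors and moderate $N$, Result \ref{r2} gives the milder correction, and the milder of the two may always be used.

\section{Concluding Remarks}

Conditional independence and stochastic monotonicity do not give the BH procedure FDR control, even with one additive factor and i.i.d.\ errors. They do limit its failure. The worst case is given exactly by (\ref{main}), it is free of $N$ when the factors are common, and it grows only as a power of $\log\log\log N$ when they are crossed. Theorem \ref{t3} identifies the additional property of the null $p$-values that restores the usual bound.

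These are worst-case statements, and the models that approach them have many hypotheses and irregular tails. The constants in Section 4 have not been optimized. In particular, Theorem \ref{t4} identifies the order but does not improve numerically on Result \ref{r2} for values of $N$ met in practice. Finding the best constants for a given $N$, treating $N<\alpha^{-2}$, and obtaining the exact worst-case size of the Simes test in the unidimensional model are problems that we leave open.

\appendix
\section{Appendix}

\subsection{Proof of Result \ref{r1}}

If $H_i$ is rejected, replacing $P_i$ by zero does not change the number of $p$-values at or below $k\alpha/N$ for any $k\ge R$. Hence $R_i=R$ and $P_i\le R_i\alpha/N$. Conversely, if $P_i\le R_i\alpha/N$, then at least $R_i$ of the original $p$-values are at most $R_i\alpha/N$. So $R\ge R_i$, and $H_i$ is rejected. This proves (\ref{loo}). Under independence, $P_i$ is independent of $R_i$, and the $i$th term in (\ref{loo}) is at most $b_i\alpha/N$.

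\subsection{Derivation of Result \ref{r3}}

Barber and Samworth (2025) prove the following. If $P'_1,\ldots,P'_N$ are independent and $\sum_{i\in I_0}\Pr(P'_i\le t)\le Nt$ for all $t\in[0,1]$, then the BH procedure at level $\beta$ has FDR at most $1.93\beta$.

Result \ref{r3} is trivial unless $\beta=M\alpha$ lies in $(0,1)$. In that case, put $P_i'=1$ if $P_i>\alpha$. Otherwise put $P'_i=k\beta/N$, where $k$ is the smallest positive integer with $P_i\le k\alpha/N$. For $k=1,\ldots,N$, the events $\{P'_i\le k\beta/N\}$ and $\{P_i\le k\alpha/N\}$ coincide. The BH procedure at level $\beta$, applied to the $P'_i$, therefore makes the same rejections as the original procedure. Moreover, $\sum_{i\in I_0}\Pr(P_i'\le t)\le Nt$ holds at $t=k\beta/N$ by assumption, and trivially at $t=1$. These are the only values the $P'_i$ can take, so the inequality holds for all $t\in[0,1]$, and the quoted theorem applies.

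\begin{thebibliography}{99}

\bibitem{} Barber, R. F. and Samworth, R. J. (2025). False discovery rate control with compound p-values. arXiv preprint.

\bibitem{} Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{Journal of the Royal Statistical Society, Series B} 57, 289--300.

\bibitem{} Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Annals of Statistics} 29, 1165--1188.

\bibitem{} Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

\bibitem{} Finner, H., Dickhaus, T. and Roters, M. (2007). Dependency and false discovery rate: asymptotics. \emph{Annals of Statistics} 35, 1432--1455.

\bibitem{} Guo, W. and Rao, M. B. (2008). On control of the false discovery rate under no assumption of dependency. \emph{Journal of Statistical Planning and Inference} 138, 3176--3188.

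\bibitem{} Holland, P. W. and Rosenbaum, P. R. (1986). Conditional association and unidimensionality in monotone latent variable models. \emph{Annals of Statistics} 14, 1523--1543.

\bibitem{} Janson, S., Oleszkiewicz, K. and Ruci\'nski, A. (2004). Upper tails for subgraph counts in random graphs. \emph{Israel Journal of Mathematics} 142, 61--92.

\bibitem{} Lei, L. (2026). Preprint on the FDR of the BH procedure under Gaussian dependence, as discussed in Wei (2026).

\bibitem{} Sarkar, S. K. (2002). Some results on false discovery rate in stepwise multiple testing procedures. \emph{Annals of Statistics} 30, 239--257.

\bibitem{} Sarkar, S. K. and Chang, C.-K. (1997). The Simes method for multiple hypothesis testing with positively dependent test statistics. \emph{Journal of the American Statistical Association} 92, 1601--1608.

\bibitem{} Su, W. J. (2018). The FDR-linking theorem. arXiv:1812.08965.

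\bibitem{} Wei, Z. (2026). Uniform FDR consistency of the Benjamini-Hochberg procedure under Gaussian dependence. arXiv:2611.40273.

\end{thebibliography}

\end{document}
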